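# A one-paragraph proof that graded modules over a current algebra form a directed category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari and Greenstein proved that the finite-dimensional graded modules over $\mathfrak g[t]$ form a directed highest weight category, and that the same holds for every Serre subcategory. We prove their theorem by looking directly at a non-split extension of two simple modules. The only inputs are Weyl's theorem and the highest weight description of the simple $\mathfrak g$-modules. We then recover their formula for $\operatorname{Ext}^1$, the injective envelopes with their characters, and the highest weight axioms.

## 1. The theorem

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a finite-dimensional complex simple Lie algebra, with root system $R$ and set of dominant integral weights $P^+$. The current algebra $\mathfrak g[t]=\bigoplus_{k\ge0}\mathfrak gt^k$ has bracket $[xt^a,yt^b]=[x,y]t^{a+b}$.

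Let $\mathcal G$ be the category of finite-dimensional graded $\mathfrak g[t]$-modules $M=\bigoplus_{r\ge0}M[r]$. Thus $(\mathfrak gt^k)M[r]\subseteq M[r+k]$, and morphisms preserve degree.

Put $\Lambda=P^+\times\mathbb Z_{\ge0}$. For $(\lambda,r)\in\Lambda$, let $L(\lambda,r)$ be the simple $\mathfrak g$-module $V(\lambda)$ placed in degree $r$, with $\mathfrak gt^k$ acting by zero for $k>0$. For $\Gamma\subseteq\Lambda$, let $\mathcal G[\Gamma]$ be the full subcategory of modules whose composition factors are all of the form $L(\sigma)$ with $\sigma\in\Gamma$.

Say that $(\mu,s)$ *covers* $(\lambda,r)$ if
$$s=r+1\qquad\text{and}\qquad \mu-\lambda\in R\cup\{0\}.$$
Let $\preccurlyeq$ be the reflexive and transitive closure of this relation, with the covering element the larger one. It is a partial order because covers raise the degree.

Following [CG, §1.6], consider a $\mathbb C$-linear abelian category with objects of finite length and finite-dimensional Hom spaces. It is *directed*, with poset of weights $\Pi$, if:

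- **(D1)** its simple objects $L(\sigma)$ are parametrized by $\sigma\in\Pi$, and each element of $\Pi$ has only finitely many elements below it;
- **(D2)** $\operatorname{Ext}^1(L(\sigma),L(\tau))\ne0$ implies $\sigma<\tau$.

**Theorem 1** (Chari–Greenstein [CG, Theorem 1]). *For every $\Gamma\subseteq\Lambda$, the category $\mathcal G[\Gamma]$ is directed, with poset of weights $(\Gamma,\preccurlyeq)$.*

## 2. Earlier proofs and what is new

**The original proof** [CG, §§2.1–2.5] has four stages.

1. It constructs projective covers in a larger category containing infinite-dimensional modules, and computes their characters with the Poincaré–Birkhoff–Witt (PBW) theorem.
2. It truncates and dualizes them to obtain injective envelopes in $\mathcal G$.
3. It computes $\operatorname{Ext}^1$ from a long exact sequence.
4. It passes from $\operatorname{Hom}_{\mathfrak g}(V(\lambda),\mathfrak g\otimes V(\mu))\neq0$ to $\mu-\lambda\in R\cup\{0\}$ by a standard result on tensor products.

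Chari, Khare and Ridenour [CKR] and Bianchi, Chari, Fourier and Moura [BCFM] extended the theory of projectives, and the vanishing of $\operatorname{Ext}^1$, to more general graded Lie algebras.

**A second route** goes through extensions of ungraded modules. Fialowski and Malikov [FM] and Neher and Savage [NS] computed these with the Hochschild–Serre spectral sequence; see also [CG0].

The most elementary computation I know is Kodera's [K, Proposition 3.1], which builds on a construction of Chari and Moura [CM]. Kodera chooses a $\mathfrak g$-splitting, extracts a cocycle, and shows that it is independent of the choices, is equivariant, and satisfies a Leibniz rule. To reach Theorem 1 from there, one must still compare graded with ungraded extensions and apply the tensor product result.

**What is new** is the proof in Section 3. The statements in this paper are due to Chari and Greenstein. Both routes above first compute $\operatorname{Ext}^1$, and three observations make this unnecessary.

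- When the two simple modules lie in different degrees $r$ and $s$, the grading already splits the extension over $\mathfrak g$. There is nothing to choose.
- There is no need to prove $s=r+1$. The inequality $s>r$ suffices, because $(\mu,j+1)$ always covers $(\mu,j)$.
- The condition on $\mu-\lambda$ can be read off from one highest weight vector inside the extension.

The proof therefore uses no projectives, injectives, duality, long exact sequences, cocycles or tensor product decompositions. It does not even use the fact that $\mathfrak g$ and $\mathfrak gt$ generate $\mathfrak g[t]$.

The individual ingredients are familiar. Degree arguments on modules with two graded pieces occur within [CG, §2.5]. The principle that highest weights occur among the weights of $U(\mathfrak n^-)$-generators is classical; compare [BCFM, Lemma 1.1]. We prove the one instance of it that we need.

## 3. Proof of Theorem 1

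Write $N=U(\mathfrak n^-)$. A product of subspaces means the span of all products of their elements. We use two textbook facts [H, §§6.3, 20.2, 21.2].

- **(W)** Every finite-dimensional $\mathfrak g$-module is semisimple (Weyl's theorem).
- **(H)** The finite-dimensional simple $\mathfrak g$-modules are the pairwise non-isomorphic $V(\lambda)$, $\lambda\in P^+$, and $V(\lambda)=Nv_\lambda$ for a vector $v_\lambda$ of weight $\lambda$. In particular, $\lambda$ is not a weight of $\mathfrak n^-V(\lambda)$.

The category $\mathcal G[\Gamma]$ is closed under submodules, quotients and finite direct sums, so it is abelian. Its objects are finite-dimensional, so they have finite length and finite-dimensional Hom spaces.

**Proof of (D1).** The top nonzero graded piece of a nonzero module is killed by $\mathfrak gt^k$ for all $k>0$. Any simple $\mathfrak g$-submodule of that piece is therefore a subobject isomorphic to some $L(\lambda,r)$. So the simple objects of $\mathcal G[\Gamma]$ are the $L(\sigma)$ with $\sigma\in\Gamma$, and these are pairwise non-isomorphic. Each element of $\Lambda$ covers at most $|R|+1$ elements, and a chain of covers descending from $(\mu,s)$ has at most $s$ steps. Hence only finitely many elements lie below $(\mu,s)$.

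**Proof of (D2).** Let
$$0\to L(\mu,s)\to E\to L(\lambda,r)\to0 \tag{1}$$
be a non-split exact sequence. If $r=s$, then $\mathfrak gt^k$ kills $E$ for all $k>0$, and (1) splits by (W). So $r\ne s$, and as a $\mathfrak g$-module $E$ is the direct sum of $E[r]=V(\lambda)$ and $E[s]=V(\mu)$. Since (1) does not split, $E[r]$ is not a $\mathfrak g[t]$-submodule. For degree reasons, this means that $s>r$ and that $A=\mathfrak gt^{s-r}$ does not kill $V(\lambda)$. Because $[\mathfrak g,A]\subseteq A$, the nonzero space $AV(\lambda)$ is a $\mathfrak g$-submodule of $V(\mu)$, hence equals $V(\mu)$. The same inclusion lets us move $A$ past factors from $\mathfrak n^-$ one at a time, so $AN\subseteq NA$. Since $N=\mathbb C+\mathfrak n^-N$, we get
$$V(\mu)\;=\;ANv_\lambda\;\subseteq\;NAv_\lambda\;\subseteq\;Av_\lambda+\mathfrak n^-V(\mu).$$
Both summands on the right are spanned by weight vectors, and $\mu$ is not a weight of the second. So $\mu$ is a weight of $Av_\lambda$, which gives $\mu-\lambda\in R\cup\{0\}$. Therefore $(\lambda,r)\prec(\mu,r+1)\preccurlyeq(\mu,s)$. $\qquad\blacksquare$

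This completes the proof of Theorem 1.

**Remark 1.** Weyl's theorem was used only for $r=s$, and every proof must use it or reprove it. Indeed, for $\Gamma=P^+\times\{0\}$, Theorem 1 says that all extensions between finite-dimensional simple $\mathfrak g$-modules split. This is equivalent to (W).

**Remark 2.** Up to the conclusion that $\mu$ is a weight of $Av_\lambda$, we used only that $A$ is the homogeneous component of degree $s-r$ and is a finite-dimensional $\mathfrak g$-module. So the same paragraph applies to any $\mathbb Z_{\geq0}^\ell$-graded Lie algebra $\mathfrak a$ with finite-dimensional components and semisimple $\mathfrak a[0]$. It shows that a non-split extension (1) forces $s-r\in\mathbb Z_{\geq0}^\ell\setminus\{0\}$ and forces $\mu-\lambda$ to be a weight of $\mathfrak a[s-r]$. This is the general vanishing statement for $\operatorname{Ext}^1$ in [BCFM, §1].

## 4. The accompanying results

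Chari and Greenstein obtain further information on the way to Theorem 1, and they interpret the theorem as saying that $\mathcal G$ is a highest weight category. We prove these statements too, to show that the shorter route does not lose them. Nothing in this section was used in Section 3.

### The extension groups

**Proposition 2** ([CG, Proposition 2.5]). *For $(\lambda,r),(\mu,s)\in\Gamma$,*
$$\operatorname{Ext}^1_{\mathcal G[\Gamma]}(L(\lambda,r),L(\mu,s))\cong
\begin{cases}\operatorname{Hom}_{\mathfrak g}(V(\lambda),\mathfrak g\otimes V(\mu))&\text{if }s=r+1,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* We saw that if (1) does not split, then $s>r$ and $\mathfrak gt^{s-r}$ acts nontrivially on $E$. If $s\ge r+2$, then $\mathfrak gt$ kills $E$ for degree reasons, and hence so does $\mathfrak gt^{s-r}=[\mathfrak gt,\mathfrak gt^{s-r-1}]$. Thus (1) splits unless $s=r+1$.

Now let $s=r+1$. Here we use the construction of [CM, Proposition 3.4]. The graded $\mathfrak g$-module $E$ is canonically $V(\lambda)\oplus V(\mu)$. The only further datum is the linear map
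$$\varphi:\mathfrak g\otimes V(\lambda)\to V(\mu),\qquad \varphi(x\otimes v)=(xt)v.$$
For an arbitrary linear map $\varphi$, consider the required operator identities $[xt^a,yt^b]=[x,y]t^{a+b}$. They hold for $a+b=0$. For $a+b\ge2$, both sides vanish for degree reasons. For $a+b=1$, they say exactly that $\varphi$ is $\mathfrak g$-linear.

An equivalence of extensions must be the identity on both graded pieces. So extension classes correspond bijectively to elements of $\operatorname{Hom}_{\mathfrak g}(\mathfrak g\otimes V(\lambda),V(\mu))$. The bijection is linear: direct sums of extensions give direct sums of the maps $\varphi$, and pullbacks and pushouts act on $\varphi$ by composition. Finally, the Killing form gives $\mathfrak g^*\cong\mathfrak g$, which identifies this Hom space with the one in the statement. $\blacksquare$

### Injective envelopes

Put $S^{(0)}(\mathfrak g)=\mathbb C$, and for $k>0$ put
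$$S^{(k)}(\mathfrak g)=\bigoplus_{a_1+2a_2+\dots+ka_k=k}S^{a_1}(\mathfrak g)\otimes\dots\otimes S^{a_k}(\mathfrak g).$$

**Proposition 3** (compare [CG, §§2.4, 2.7]). *Let $\tau=(\mu,s)\in\Lambda$. Then $L(\tau)$ has an injective envelope $I(\tau)$ in $\mathcal G$. It vanishes in degrees above $s$, and as $\mathfrak g$-modules*
$$I(\tau)[s-k]\cong S^{(k)}(\mathfrak g)\otimes V(\mu)\qquad(0\le k\le s).$$
*If $\tau\in\Gamma$, the largest submodule $I_\Gamma(\tau)$ of $I(\tau)$ that lies in $\mathcal G[\Gamma]$ is the injective envelope of $L(\tau)$ in $\mathcal G[\Gamma]$. Every $\mathcal G[\Gamma]$ has enough injectives.*

*Proof.* We use the standard coinduced module. Let $U=U(\mathfrak g[t])$, graded by powers of $t$, with $\mathfrak g$ acting by left multiplication. Define
$$I(\tau)[j]=\operatorname{Hom}_{\mathfrak g}(U[s-j],V(\mu))\quad(j\ge0),\qquad (uf)(w)=f(wu)\quad (u,w\in U).$$
This is a graded $U$-module that vanishes in degrees above $s$.

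Let $U_+=U(t\mathfrak g[t])$. By the PBW theorem, $U[k]=U(\mathfrak g)\otimes U_+[k]$. So for $0\le k\le s$, restriction identifies $I(\tau)[s-k]$ with $\operatorname{Hom}_{\mathbb C}(U_+[k],V(\mu))$. This identification is $\mathfrak g$-linear, because
$$(xf)(w)=f(wx)=xf(w)-f([x,w])\qquad(x\in\mathfrak g).$$
Symmetrization $S(t\mathfrak g[t])\to U_+$ is an isomorphism of graded $\mathfrak g$-modules, again by PBW. Hence $U_+[k]\cong S^{(k)}(\mathfrak g)$, which is self-dual because $\mathfrak g$ is. This proves the character formula and shows that $I(\tau)\in\mathcal G$.

For $M\in\mathcal G$ there is a natural isomorphism
$$\operatorname{Hom}_{\mathcal G}(M,I(\tau))\cong\operatorname{Hom}_{\mathfrak g}(M[s],V(\mu)).$$
It sends $F$ to the map $m\mapsto F(m)(1)$. Its inverse sends $\psi$ to the map $F$ given by $F(m)(w)=\psi(wm)$ for $m\in M[j]$ and $w\in U[s-j]$.

By (W), the right side is exact in $M$, so $I(\tau)$ is injective. For $M=L(\sigma)$, the right side has dimension $\delta_{\sigma\tau}$, so $I(\tau)$ has socle $L(\tau)$. Thus $I(\tau)$ is the injective envelope of $L(\tau)$.

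Every morphism from an object of $\mathcal G[\Gamma]$ to $I(\tau)$ has its image in $I_\Gamma(\tau)$. So for $\tau\in\Gamma$, the module $I_\Gamma(\tau)$ is injective in $\mathcal G[\Gamma]$ and has socle $L(\tau)$.

Finally, given $M\in\mathcal G[\Gamma]$, embed its socle in a finite direct sum of such modules and extend the embedding to $M$. The extension is injective, because its kernel meets the socle trivially. $\blacksquare$

### The highest weight axioms

For a category with objects of finite length and finite-dimensional Hom spaces, the axioms of Cline, Parshall and Scott [CPS, Definition 3.1] read as follows. There are enough injectives, the simple objects $L(\tau)$ are indexed by an interval-finite poset, and there are objects $\nabla(\tau)\supseteq L(\tau)$ such that:

- **(a)** every composition factor $L(\sigma)$ of $\nabla(\tau)/L(\tau)$ has $\sigma<\tau$;
- **(b)** the injective envelope of $L(\tau)$ has a finite filtration that starts with $\nabla(\tau)$ and whose remaining quotients are of the form $\nabla(\rho)$ with $\rho>\tau$.

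**Corollary 4.** *For every $\Gamma\subseteq\Lambda$, the category $\mathcal G[\Gamma]$ is a highest weight category with poset $(\Gamma,\preccurlyeq)$ and $\nabla(\tau)=I_\Gamma(\tau)$.*

*Proof.* The poset is interval-finite by (D1), there are enough injectives by Proposition 3, and (b) holds with a one-step filtration.

For (a), let $M$ be any object with socle $L(\tau)$. We show by induction on length that every composition factor $L(\sigma)$ of $M/L(\tau)$ has $\sigma\prec\tau$. If $M=L(\tau)$, there is nothing to prove.

Otherwise, choose a maximal submodule $M'\supseteq L(\tau)$ and write $M/M'=L(\sigma)$. The claim holds for $M'$ by induction. Since $M$ has simple socle, it is a non-split extension of $L(\sigma)$ by $M'$. The functor $\operatorname{Ext}^1(L(\sigma),-)$ is half exact, so $\operatorname{Ext}^1(L(\sigma),L(\rho))\ne0$ for some composition factor $L(\rho)$ of $M'$. Theorem 1 and the induction hypothesis give $\sigma\prec\rho\preccurlyeq\tau$. $\blacksquare$
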